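\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{exactresult}{Contraction Property}

\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Lax}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\add}{\mathcal A}
\newcommand{\rem}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\m}{\mathbf m}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\la}[1]{\lambda^{(#1)}}
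\newcommand{\He}{\mathrm{He}}

\begin{document}

\title[Asymptotic Positivity of Jack L-R Coefficients]{Asymptotic Positivity of \\ Jack Littlewood-Richardson Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Stanley predicts that the structure constants of Jack functions are non-negative for all $\alpha>0$. We prove an asymptotic form of this prediction for every $\alpha>0$. If $\mu$ is any large balanced diagram and $\nu$ is a Plancherel-typical diagram of comparable size, then almost all coefficients of $J_\mu J_\nu$ are strictly positive, and the total mass of the negative ones tends to zero. The proof uses the eigenfunctions of the Nazarov-Sklyanin Lax operator. It rests on an exact inequality, valid for all partitions, which Stanley's conjecture also predicts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

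\section{Introduction}

Fix a real number $\alpha>0$, and let $J_\lambda$ be the integral Jack functions with parameter $\alpha$. The Jack Littlewood-Richardson (LR) coefficients are given by
\begin{equation}
J_\mu J_\nu=\sum_\lambda c_{\mu\nu}^\lambda\,J_\lambda .
\end{equation}
Since $J_\lambda=p_1^{|\lambda|}+\cdots$ in the power sum basis, we have $\sum_\lambda c^\lambda_{\mu\nu}=1$. Stanley \cite[Conjecture 8.3]{St} conjectured that $\langle J_\mu J_\nu,J_\lambda\rangle$ is a polynomial in $\alpha$ with non-negative integer coefficients. This would make $\lambda\mapsto c^\lambda_{\mu\nu}$ a probability measure, as it is for $\alpha\in\{\frac12,1,2\}$ by representation theory (see \cite[Chapters I and VII]{Ma}). For other values of $\alpha$, even the sign of $c^\lambda_{\mu\nu}$ is unknown in general.

We determine this sign for almost all large diagrams. The Pieri rule shows that the numbers $P^\mu_k(\lambda)$ in
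\begin{equation}\label{Pdef}
J_1^{\,k}J_\mu=\sum_\lambda P^\mu_k(\lambda)\,J_\lambda
\end{equation}
form a probability measure, and $P_k:=P_k^\emptyset$ is the Jack-Plancherel measure on partitions of $k$. Let $\mathcal B_k(M)$ be the set of diagrams with at least $k/M$ boxes, at most $M\sqrt k$ rows and at most $M\sqrt k$ columns. This is the balanced regime of Biane \cite{Bi}.

\begin{mainresult}[Theorem \ref{main}]
Fix $\alpha>0$, $M\geq1$ and $0<\eta<1$. For all large $k$ there are sets $\G_k$ and $\G_k^\mu$, with $P_k(\G_k)\geq1-\eta$ and $P^\mu_k(\G^\mu_k)\geq 1-\eta$, such that
\begin{equation}\label{intro1}
C^{-1}P^\mu_k(\lambda)\;\leq\;c^\lambda_{\mu\nu}\;\leq\;C\,P^\mu_k(\lambda)
\qquad\text{for all }\mu\in\mathcal B_k(M),\ \nu\in\G_k,\ \lambda\in\G_k^\mu ,
\end{equation}
where $C=C(\alpha,M,\eta)>0$. Moreover,
\begin{equation}\label{intro2}
\lim_{k\to\infty}\ \max_{\mu\in\mathcal B_k(M),\ \nu\in\G_k}\ \sum_\lambda|c^\lambda_{\mu\nu}|=1 .
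\end{equation}
\end{mainresult}

Thus the signed measure $c^\lambda_{\mu\nu}$ is asymptotically a probability measure, in total variation. The diagram $\mu$ is arbitrary in $\mathcal B_k(M)$: it may be a square, a staircase, or have no regularity at all. One set $\G_k$ serves for every $\mu$. The theorem falls short of Stanley's conjecture, since it allows exceptional $\nu$ and $\lambda$, and concerns the values at $\alpha>0$ rather than the coefficients in $\alpha$.

The engine of the proof has no exceptions. Note that $\sum_\nu P_k(\nu)c^\lambda_{\mu\nu}=P_k^\mu(\lambda)$. If the LR coefficients were non-negative, the following would be Jensen's inequality.

\begin{exactresult}[Corollary \ref{jensen}]
For every $\alpha>0$, every partition $\mu$, every $k$, and every real function $F$ on the partitions of $k$,
\begin{equation}
\sum_{\lambda\supseteq\mu}\frac1{P^\mu_k(\lambda)}\Big(\sum_{\nu\vdash k}P_k(\nu)F(\nu)\,c^\lambda_{\mu\nu}\Big)^2\;\leq\;\sum_{\nu\vdash k}P_k(\nu)F(\nu)^2 .
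\end{equation}
\end{exactresult}

Polynomiality in Stanley's conjecture follows from the work of Knop-Sahi \cite{KS}. Positivity for general $\alpha$ has been obtained from explicit formulas for special shapes \cite{St,CJ,Na,MW,AM}. Much of that work concerns Stanley's second conjecture, a product formula for triples whose Schur coefficient is $1$, for which a proof has recently been reported (see \cite{Re}). For conjectures on higher multiplicities, see \cite{Mi2}. Our results place no condition on the Schur coefficient.

Our starting point is the work of Mickler \cite{Mi1}, who used the eigenfunctions \cite{MM} of the Nazarov-Sklyanin Lax operator \cite{NS} to find linear relations between LR coefficients. We take from it the formulas for multiplying an eigenfunction by $V_1$ and by $w$, and use them to prove inequalities. Multiplication by $V_1$ has a non-negative matrix, while multiplication by $w$ is an isometry. Together these facts show that long cycles contribute little to the character expansion of $c^\lambda_{\mu\nu}$. The short cycles are then treated by a martingale argument. The Hermite polynomials that appear there are familiar from Kerov's central limit theorem \cite{IO} and its Jack analogue \cite{DF}, and martingales along the growth process were used to study characters by Fulman \cite{Fu2}. Those works concern the case $\mu=\emptyset$.

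\subsection{Organization of the paper}

Section \ref{prelim} collects what we need about Jack functions and the Lax operator.

In Section \ref{contraction} we prove the contraction property, in a stronger form that gains a fixed factor for each transposition.

In Section \ref{skew} we show that the characters of a typical skew shape $\lambda/\mu$ are approximately the Hermite moments of a mixture of Gaussian measures.

In Section \ref{positivity} we write $c^\lambda_{\mu\nu}$ as an inner product of two asymptotically positive functions and deduce the main theorem.

\section{Preliminaries}\label{prelim}

\subsection{Jack Functions}

We use the normalization of \cite{Mi1}, with
\[
\e_1=-\alpha^{-1/2},\qquad \e_2=\alpha^{1/2},\qquad \be=\e_1+\e_2,
\]
so that $\hbar=-\e_1\e_2=1$. The box $s$ in row $s_1$ and column $s_2$, both counted from $0$, has content $[s]=s_1\e_1+s_2\e_2$. The addable and removable boxes of $\lambda$ form the sets $\add_\lambda$ and $\rem_\lambda$.

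Let $\F=\R[V_1,V_2,\dots]$, where $V_l=\alpha^{-1/2}p_l$ has degree $l$. Monomials are orthogonal for the Jack inner product, with $|\prod V_l^{m_l}|^2=\prod l^{m_l}m_l!$, so the adjoint of $V_l$ is $V_{-l}=l\,\partial/\partial V_l$. The functions
\[
j_\lambda=\alpha^{-|\lambda|/2}J_\lambda=V_1^{|\lambda|}+\cdots
\]
form an orthogonal basis of $\F$, with the same structure constants as the $J_\lambda$. In particular $P_k(\nu)=k!/|j_\nu|^2$. We use the standard selection rules (\cite{St}, \cite[VI.7]{Ma})
\begin{equation}\label{support}
c^\lambda_{\mu\nu}\neq0\quad\Longrightarrow\quad \mu\subseteq\lambda,\quad\lambda_1\leq\mu_1+\nu_1,\quad\lambda_1'\leq\mu_1'+\nu_1' .
\end{equation}
The Pieri rule reads $V_1j_\lambda=\sum_{s\in\add_\lambda}\tau_\lambda^s\,j_{\lambda+s}$, where Kerov's weights $\tau_\lambda^s$ are positive and sum to $1$ \cite{Ke}. For $v\in\rem_\lambda$ we set
\begin{equation}
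\ttau_\lambda^v:=\tau^v_{\lambda-v}\,|j_\lambda|^2/|j_{\lambda-v}|^2>0 .
\end{equation}
We need one fact about random partitions.

\begin{lemma}[Fulman {\cite[Lemma 6.6]{Fu1}}]\label{fulman}
There is a constant $M_\alpha$ such that the $P_k$-probability that $\nu$ has more than $M_\alpha\sqrt k$ rows or columns tends to $0$ as $k\to\infty$.
\end{lemma}

\subsection{The Nazarov-Sklyanin Lax Operator}

Let $\Hs=\F[w]$, with $w$ of degree $1$ and $\langle fw^a,gw^b\rangle=\delta_{ab}\langle f,g\rangle$. Write $\F_i$ and $\Hs_i$ for the parts of degree $i$, and $\pi_0:\Hs\to\F$ for evaluation at $w=0$. The Lax operator is the self-adjoint operator
\begin{equation}
\Lax=\pi_w\sum_{l>0}\big(w^{-l}V_l+w^lV_{-l}\big)+\be\,w\partial_w ,
\end{equation}
where $\pi_w$ discards negative powers of $w$.

\begin{theorem}[Mickler-Moll \cite{MM}, Mickler {\cite[Sections 2 and 3]{Mi1}}]\label{lax}
The space $\Hs$ has an orthogonal basis $\{\psi_\lambda^s:s\in\add_\lambda\}$ with
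\begin{equation}\label{basic}
\Lax\psi_\lambda^s=[s]\psi_\lambda^s,\qquad\pi_0\psi^s_\lambda=j_\lambda,\qquad j_\lambda=\sum_s\tau^s_\lambda\psi^s_\lambda,\qquad|\psi_\lambda^s|^2=|j_\lambda|^2/\tau_\lambda^s .
\end{equation}
Writing $d_b=[b]-[s]$, we have
\begin{align}
w\,\psi_\lambda^s&=\sum_{b\in\add_{\lambda+s}}\frac{\tau^b_{\lambda+s}}{d_b-\be}\,\psi^b_{\lambda+s},\label{wrule}\\
V_1\psi_\lambda^s&=\sum_{b\in\add_{\lambda+s}}\frac{\tau^b_{\lambda+s}}{d_b(d_b-\be)}\,\psi^b_{\lambda+s}+\sum_{t\in\add_\lambda,\ t\neq s}\tau^t_\lambda\,\psi^s_{\lambda+t}.\label{Vrule}
\end{align}
\end{theorem}

A box $b\in\add_{\lambda+s}$ lies either strictly right of and weakly above $s$, or strictly below and weakly left of it. So $d_b\geq\e_2$ or $d_b\leq\e_1$, and in both cases $d_b(d_b-\be)>0$. Hence the formulas specialize to every $\alpha>0$, and \emph{all coefficients in \eqref{Vrule} are positive}. Also, every $\psi_\kappa^u$ on the right of \eqref{wrule} or \eqref{Vrule} has $\kappa+u\supseteq\lambda+s$.

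Following \cite{Mi1}, we use the operator $A=\pi_0\Lax w:\Hs\to\F$ and its adjoint $B$:
\[
A(fw^a)=V_{a+1}f,\qquad Bf=\sum_{l\geq1}w^{l-1}V_{-l}f\qquad(f\in\F).
\]
The map $A$ is $\F$-linear and $B$ is a derivation. They satisfy
\begin{equation}\label{AB}
A\psi^s_\lambda=j_{\lambda+s},\qquad Bj_\lambda=\sum_{v\in\rem_\lambda}\ttau^v_\lambda\psi^v_{\lambda-v},\qquad ABf=i\,f\quad(f\in\F_i).
\end{equation}
For the first identity, apply $\pi_0(\Lax-[s]-\be)$ to \eqref{wrule}. The second is its adjoint, and the third is Euler's identity.

\subsection{The Growth Process}

Fix $\mu$. Kerov's growth process is the Markov chain $\mu=\la0\subset\la1\subset\cdots$ in which the box $u_i=\la{i+1}/\la i$ is chosen with the weights $\tau_{\la i}$. The law of $\la i$ is $P_i^\mu$, which is positive exactly on the $\lambda\supseteq\mu$ of size $|\mu|+i$. For such $\lambda$, with $i\geq 1$, the conditional probability that $u_{i-1}=v$ given $\la i=\lambda$ is
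\begin{equation}
p_\lambda^v:=P^\mu_{i-1}(\lambda-v)\,\tau^v_{\lambda-v}/P^\mu_i(\lambda).
\end{equation}
We write $\E$ for expectation along this chain, and $\E[Z;\Omega]$ for $\E[Z1_\Omega]$.

Throughout, $\square$ is the square diagram with $N$ rows, and
\[
\Omega_i=\{\la i\subseteq\square\},\qquad D=N(\e_2-\e_1).
\]
The events $\Omega_i$ decrease with $i$.

\section{A Contraction Property}\label{contraction}

\subsection{Multiplication by $j_\mu$}

We record multiplication by $j_\mu$ as a density with respect to the growth process.

\begin{definition}
For $\xi\in\Hs_i$, define the function $K\xi=K^\mu\xi$ by
\begin{equation}\label{Kdef}
j_\mu\,\xi=\sum_{\lambda\supseteq\mu}\ \sum_{u\in\add_\lambda}P^\mu_i(\lambda)\,\tau_\lambda^u\,K\xi(\lambda,u)\,\psi_\lambda^u .
\end{equation}
We regard $K\xi$ as the random variable $K\xi(\la i,u_i)$.
\end{definition}

Only $\lambda\supseteq\mu$ can occur, by \eqref{support}, \eqref{basic} and \eqref{wrule}. For $f\in\F_i$ the function $Kf$ does not depend on $u$, and
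\begin{equation}\label{Kj}
K(V_1^i)=1,\qquad c^\lambda_{\mu\nu}=P^\mu_k(\lambda)\,Kj_\nu(\lambda)\quad(\nu\vdash k).
\end{equation}
For a function $F$ of $(\la{i-1},u_{i-1})$, define a function of $(\la i,u_i)$ by
\[
W_iF(\lambda,u)=\sum_{v\in\rem_\lambda,\ v\notin\mu}\frac{p^v_\lambda\,F(\lambda-v,v)}{[u]-[v]-\be}.
\]

\begin{lemma}\label{rules}
For $\xi\in\Hs_{i-1}$ we have
\begin{equation}\label{tworules}
K(A\xi)=\E[K\xi\mid\la i],\qquad K(w\xi)=W_i(K\xi).
\end{equation}
For every $F$ we have
\begin{equation}\label{isometry}
\E[W_iF\mid\la i]=0,\qquad\E[(W_iF)^2\mid\la i=\lambda]=\sum_v\frac{(p^v_\lambda)^2}{\ttau^v_\lambda}F(\lambda-v,v)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both $A$ and $w$ commute with $j_\mu$. Applying them to \eqref{Kdef} and using \eqref{AB} and \eqref{wrule} gives \eqref{tworules}. Next let $x=\sum_vp^v_\lambda F(\lambda-v,v)\psi^v_{\lambda-v}$. By \eqref{wrule},
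\[
wx=\sum_u\tau^u_\lambda\,W_iF(\lambda,u)\,\psi^u_\lambda .
\]
By \eqref{basic}, the two parts of \eqref{isometry} are the identities $\pi_0(wx)=0$ and $|wx|^2=|x|^2$.
\end{proof}

\subsection{A Maximum Principle}

The norm of $W_i$ is governed by the ratios $p_\lambda^v/\ttau_\lambda^v$. We bound them using the positivity of \eqref{Vrule}.

\begin{proposition}\label{harnack}
Let $\mu\subset\lambda\subseteq\square$ with $1\leq i=|\lambda/\mu|\leq k$. Then for $v\in\rem_\lambda$,
\[
i\,p_\lambda^v\leq\frac{\ttau^v_\lambda}{1+\beta},\qquad\text{where }\beta=\frac{|\mu|}{D^2+k}.
\]
\end{proposition}

\begin{proof}
Write $x\succeq0$ if the coefficient of $\psi^s_\kappa$ in $x$ is non-negative whenever $\kappa+s\subseteq\square$. For boxes $b,s$ of $\square$ as in \eqref{Vrule} we have $0<d_b(d_b-\be)\leq D^2$. Since $A\psi^s_\kappa=\sum_b\tau^b_{\kappa+s}\psi^b_{\kappa+s}$, it follows that
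\begin{equation}\label{minor}
x\succeq0\quad\Longrightarrow\quad V_1x-D^{-2}Ax\succeq0 .
\end{equation}
Set $f_i=V_1^ij_\mu\succeq0$ and $x_i=V_1^iBj_\mu-\beta\,i f_{i-1}$. We claim that $x_i\succeq0$ for $0\leq i\leq k$. For $x_0=Bj_\mu$ this is \eqref{AB}. We have $x_{i+1}=V_1x_i-\beta f_i$ and $Ax_i=(|\mu|-\beta i)f_i$. So if $x_i\succeq0$ and $i<k$, then \eqref{minor} gives
\[
x_{i+1}\succeq\Big(\frac{|\mu|-\beta i}{D^2}-\beta\Big)f_i\succeq0 .
\]
This proves the claim. As $B$ is a derivation with $BV_1=1$, the claim says that $Bf_i-(1+\beta)\,if_{i-1}\succeq0$. The coefficient of $\psi^v_{\lambda-v}$ in this element is $P_i^\mu(\lambda)\big(\ttau^v_\lambda-(1+\beta)\,i\,p^v_\lambda\big)$.
\end{proof}

The weaker bound $ip_\lambda^v\leq\ttau_\lambda^v$ is equivalent to the monotonicity of Jack binomial coefficients, due to Chen-Sahi \cite{CS}. What matters here is the strict gain. The argument is modelled on the maximum principle for the eigenvector moment flow of Bourgade-Yau \cite{BY}.

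\subsection{The Contraction Theorem}

Give $\Hs$ a second grading $\delta$, with $\delta(V_l)=l-1$ and $\delta(w)=1$. The maps $A$ and $B$ preserve it. For $r>0$ let
\[
|\xi|_r^2=\sum_nr^n|\xi_n|^2,
\]
where $\xi_n$ is the part of $\xi$ with $\delta=n$.

\begin{theorem}\label{contr}
Suppose that
\begin{equation}\label{hyp}
i\,p^v_\lambda\leq r\,\ttau^v_\lambda\qquad\text{whenever }\mu\subset\lambda\subseteq\square,\quad1\leq i=|\lambda/\mu|\leq k,\quad v\in\rem_\lambda .
\end{equation}
Then for $0\leq i\leq k$ and $\xi\in\Hs_i$,
\[
\E[(K\xi)^2;\Omega_i]\leq|\xi|_r^2/i!\,.
\]
\end{theorem}

\begin{proof}
By \eqref{isometry} and \eqref{hyp},
\begin{equation}\label{Wbound}
\E[(W_iF)^2\mid\la i]\leq\frac ri\,\E[F^2\mid\la i]\qquad\text{on }\Omega_i .
\end{equation}
We use induction on $i$, the case $i=0$ being trivial. Write $\xi=f+w\xi'$ with $f\in\F_i$ and $\xi'\in\Hs_{i-1}$. By \eqref{AB} we have $f=i^{-1}ABf$ and $|Bf|_r^2=i|f|_r^2$. Lemma \ref{rules} gives
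\[
K\xi=i^{-1}\E[K(Bf)\mid\la i]+W_i(K\xi').
\]
The first term is a function of $\la i$, and the second has mean zero given $\la i$. Using Jensen's inequality, \eqref{Wbound} and $\Omega_i\subseteq\Omega_{i-1}$, we obtain
\[
\E[(K\xi)^2;\Omega_i]\leq\frac1{i^2}\,\frac{|Bf|^2_r}{(i-1)!}+\frac ri\,\frac{|\xi'|_r^2}{(i-1)!}=\frac{|f|_r^2+|w\xi'|_r^2}{i!}.\qedhere
\]
\end{proof}

By Proposition \ref{harnack}, the hypothesis \eqref{hyp} always holds with $r=1$. Taking $N$ large, we find that
\begin{equation}\label{plain}
\E[(K\xi)^2]\leq|\xi|^2/i!\qquad\text{for all $\mu$ and all }\xi\in\Hs_i .
\end{equation}

\begin{corollary}\label{jensen}
For every $\mu$ and every real function $F$ on the partitions of $k$,
\[
\sum_{\lambda\supseteq\mu}\frac1{P^\mu_k(\lambda)}\Big(\sum_{\nu\vdash k}P_k(\nu)F(\nu)\,c^\lambda_{\mu\nu}\Big)^2\leq\sum_{\nu\vdash k}P_k(\nu)F(\nu)^2 .
\]
\end{corollary}

\begin{proof}
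Apply \eqref{plain} to $\xi=\sum_\nu P_k(\nu)F(\nu)j_\nu$, and use $|j_\nu|^2=k!/P_k(\nu)$.
\end{proof}

\begin{corollary}\label{rows}
For every $\mu$ and $h$,
\[
P_k^\mu\big(\lambda_1>\mu_1+h\text{ or }\lambda'_1>\mu'_1+h\big)\leq P_k\big(\nu_1>h\text{ or }\nu_1'>h\big).
\]
\end{corollary}

\begin{proof}
Take $F$ to be the indicator of the event on the right. If $\lambda$ belongs to the event on the left, then \eqref{support} gives $\sum_\nu P_k(\nu)F(\nu)c^\lambda_{\mu\nu}=\sum_\nu P_k(\nu)c^\lambda_{\mu\nu}=P^\mu_k(\lambda)$.
\end{proof}

\begin{example}\label{onebox}
For $\mu=\emptyset$, Corollary \ref{jensen} is an equality. For $\mu=(1)$ we have $P_i^\mu=P_{i+1}$, so $p_\lambda^v=\ttau^v_\lambda/(i+1)$, and the best constant in \eqref{hyp} for a large square is $r=k/(k+1)$. So a uniform gain needs some condition on the size of $\mu$.
\end{example}

\section{Skew Characters}\label{skew}

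In this section we fix constants $C_0$ and $0<r\leq1$. We call $(k,N,\mu)$ \emph{admissible} if $k\geq2$, $N\leq C_0\sqrt k$, and \eqref{hyp} holds. The case $\mu=\emptyset$ is allowed. All estimates are uniform over admissible triples. Their constants may depend on $\alpha$, $C_0$, $r$ and on fixed indices such as $\m$, $a$, $l$ and $t$.

\subsection{Recursions}

Let $\m=(m_2,m_3,\dots)$ be a finitely supported sequence of non-negative integers. Let $e_l$ be the $l$-th unit vector, and set
\[
U^\m=\prod_{l\geq2}(V_l/\sqrt l)^{m_l},\qquad\m!=\prod m_l!,\qquad d(\m)=\sum lm_l,\qquad\delta(\m)=\sum(l-1)m_l .
\]
Thus $|U^\m|^2=\m!$. Write $(i)_d=i(i-1)\cdots(i-d+1)$.

\begin{definition}
For $a\geq0$ and $d=d(\m)+a$, let
\[
X_i(\m,a)=k^{-d/2}\,(i)_d\;K\big(U^\m w^aV_1^{i-d}\big),
\]
which is taken to be $0$ if $i<d$. We abbreviate $X_i(\m)=X_i(\m,0)$ and $Y_i(a)=X_i(0,a)$.
\end{definition}

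The $X_i(\m)$ are normalized Jack characters of the skew shape $\la i/\mu$. By \eqref{plain} and Theorem \ref{contr}, for $i\leq k$,
\begin{equation}\label{Xbound}
\E[X_i(\m,a)^2]\leq\m!,\qquad\E[X_i(\m,a)^2;\Omega_i]\leq\m!\;r^{\delta(\m)+a}\,(i)_d/k^d .
\end{equation}

\begin{lemma}
For $1\leq i\leq k$,
\begin{align}
X_i(\m,a+1)&=\tfrac i{\sqrt k}\,W_iX_{i-1}(\m,a),\label{rec1}\\
\big(1-\tfrac{d(\m)}i\big)X_i(\m)&=\E[X_{i-1}(\m)\mid\la i],\label{rec2}\\
X_i(\m)&=\E\Big[X_{i-1}(\m)+\sum_lm_l\sqrt{l/k}\;X_{i-1}(\m-e_l,l-1)\Bigm|\la i\Big].\label{rec3}
\end{align}
\end{lemma}

\begin{proof}
Each identity follows from \eqref{tworules}, and \eqref{rec1} is immediate. Let $d=d(\m)$. For $i>d$, \eqref{rec2} comes from $A(U^\m V_1^{i-1-d})=U^\m V_1^{i-d}$, while for $i\leq d$ both sides vanish. Identity \eqref{rec3} is trivial if $\m=0$ or $i<d$. Otherwise let $f=U^\m V_1^{i-d}$, so that
\[
Bf=(i-d)\,U^\m V_1^{i-d-1}+\sum_lm_l\sqrt l\;U^{\m-e_l}w^{l-1}V_1^{i-d}.
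\]
Apply $K$ to $if=ABf$ and multiply by $k^{-d/2}(i-1)_{d-1}$.
\end{proof}

By \eqref{rec1} and \eqref{isometry}, $X_i(\m,a)$ has mean zero given $\la0,\dots,\la i$ whenever $a\geq1$.

\begin{lemma}\label{pointwise}
For $a\geq1$ we have $|Y_i(a)|\leq(aD/\sqrt k)^a=O(1)$ on $\Omega_i$.
\end{lemma}

\begin{proof}
From the definition of $\Lax$ we have $[\Lax,V_1]=w$. Hence, degree by degree,
\[
w\,e^{V_1/a}=a\,[\Lax,e^{V_1/a}].
\]
So the coefficient of $\psi^u_\lambda$ in $we^{V_1/a}\psi^s_\kappa$ is $a([u]-[s])$ times its coefficient in $e^{V_1/a}\psi_\kappa^s$. The latter is non-negative, and vanishes unless $\kappa+s\subseteq\lambda+u$. Restrict to the indices for which $\lambda+u$ fits in a square with $N+1$ rows. There $|[u]-[s]|\leq D$, so the matrix of $we^{V_1/a}$ is bounded entrywise in absolute value by $aD$ times that of $e^{V_1/a}$. Taking $a$-th powers, the matrix of $w^ae^{V_1}$ is bounded by $(aD)^a$ times that of $e^{V_1}$. Finally, $j_\mu$ has non-negative coefficients in the basis $\psi$, and $k^{a/2}Y_i(a)$ is the ratio of the coefficients of $\psi^{u_i}_{\la i}$ in $w^ae^{V_1}j_\mu$ and $e^{V_1}j_\mu$.
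\end{proof}

\subsection{Gaussian Mixtures}

For $l\geq2$ and finitely supported real vectors $t=(t_2,t_3,\dots)$, define
\begin{equation}
\Delta_{i,l}=\sqrt{l/k}\;Y_i(l-1),\qquad S_l=\sum_{i<k}\Delta_{i,l},\qquad Q(t)=\sum_{i<k}(t\cdot\Delta_i)^2 .
\end{equation}
On $\Omega_k$, each entry of the quadratic form $Q$ is $O(1)$, and $S_l$ agrees with the martingale sum $\sum_{i<k}\Delta_{i,l}1_{\Omega_i}$, whose increments are $O(k^{-1/2})$. Azuma's inequality and \eqref{Xbound} give
\begin{equation}\label{Sbound}
\E[e^{|S_l|};\Omega_k]=O(1),\qquad\E[S_l^2;\Omega_k]\leq\frac lk\sum_{i<k}(ri/k)^{l-1}\leq r^{l-1}.
\end{equation}
Define polynomials $H_\m$ by
\begin{equation}\label{Hdef}
\sum_\m H_\m(S,Q)\,\frac{t^\m}{\m!}=\exp\big(t\cdot S-\tfrac12Q(t)\big).
\end{equation}

\begin{proposition}\label{mixture}
For each $\m$,
\[
\E\Big[\,\big|X_k(\m)-\E[H_\m(S,Q)\mid\la k]\big|\,;\,\Omega_k\Big]=O\big(\sqrt{\log k/k}\,\big).
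\]
\end{proposition}

\begin{proof}
First we show that the characters vary slowly. By \eqref{rec2},
\[
\E\big[(X_i(\m)-X_{i-1}(\m))^2\big]=\E[X_{i-1}(\m)^2]-\E[X_i(\m)^2]+\frac{2d(\m)}i\,\E[X_i(\m)^2].
\]
Summing over $i$ and using \eqref{Xbound}, we get
\begin{equation}\label{slow}
\sum_{i=1}^k\E\big[(X_i(\m)-X_{i-1}(\m))^2\big]=O(\log k).
\end{equation}

Next we separate $w$ from the other variables. Let $R_i(\m,a)=X_i(\m,a)-X_i(\m)Y_i(a)$, which vanishes if $a=0$ or $i=0$. The operator $W_i$ commutes with multiplication by functions of $\la i$. So \eqref{rec1} gives
\[
R_i(\m,a+1)=\tfrac i{\sqrt k}\,W_i\Big(R_{i-1}(\m,a)+\big(X_{i-1}(\m)-X_i(\m)\big)Y_{i-1}(a)\Big).
\]
By \eqref{Wbound}, the operator $\frac i{\sqrt k}W_i$ does not increase $L^2$ norms on $\Omega_i$. Induction on $a$, using \eqref{slow} and Lemma \ref{pointwise}, yields
\begin{equation}\label{factor}
\sum_{i=0}^k\E[R_i(\m,a)^2;\Omega_i]=O(\log k).
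\end{equation}

Now define $Z_i(\m)$ by
\[
\sum_\m Z_i(\m)\frac{t^\m}{\m!}=\prod_{h<i}(1+t\cdot\Delta_h),
\]
so that $Z_{i+1}(\m)=Z_i(\m)+\sum_lm_l\Delta_{i,l}Z_i(\m-e_l)$. Let $G_i(\m)=X_i(\m)-\E[Z_i(\m)\mid\la i]$. Since $Z_i$ depends only on $\la0,\dots,\la i$, the Markov property and \eqref{rec3} give
\[
G_{i+1}(\m)=\E[G_i(\m)+I_i\mid\la{i+1}],
\]
where
\[
I_i=\sum_lm_l\Big(\Delta_{i,l}\,G_i(\m-e_l)+\sqrt{l/k}\;R_i(\m-e_l,l-1)\Big).
\]
The term $I_i$ has mean zero given $\la i$. Writing $g_i(\m)=\E[G_i(\m)^2;\Omega_i]$, we therefore have $g_{i+1}(\m)\leq g_i(\m)+\E[I_i^2;\Omega_i]$, and so
\[
g_{i+1}(\m)\leq g_i(\m)+O(k^{-1})\sum_{l:\,m_l>0}\Big(g_i(\m-e_l)+\E[R_i(\m-e_l,l-1)^2;\Omega_i]\Big).
\]
We have $g_0(\m)=0$ and $g_i(0)=0$. By \eqref{factor} and induction on $\sum m_l$, we conclude that $\max_{i\leq k}g_i(\m)=O(\log k/k)$.

It remains to compare $Z_k$ with $H_\m$. As power series in $t$,
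\[
\sum_{i<k}\log(1+t\cdot\Delta_i)=t\cdot S-\tfrac12Q(t)+(\text{terms of degree}\geq3).
\]
On $\Omega_k$, each coefficient of the remainder is $O(k^{-1/2})$, by Lemma \ref{pointwise}. Hence $|Z_k(\m)-H_\m(S,Q)|$ is at most $k^{-1/2}$ times a fixed polynomial in the $|S_l|$. By \eqref{Sbound}, its expectation on $\Omega_k$ is $O(k^{-1/2})$.
\end{proof}

The $H_\m(S,Q)$ are the Hermite moments of a Gaussian measure with covariance $I-Q$, provided that this matrix is positive definite. This is the point at which a sign could go wrong. The isometry $w$ prevents it, along almost every path.

\begin{proposition}\label{variance}
For each $t$,
\[
\E\Big[\Big(Q(t)-\sum_lr^{l-1}t_l^2\Big)_+;\,\Omega_k\Big]=O(k^{-1/2}).
\]
\end{proposition}

\begin{proof}
Write $Z\lesssim Z'$ if $\E[(Z-Z')_+;\Omega_k]=O(k^{-1/2})$. We prove that for all real $c_0,\dots,c_n$ and integers $b\geq0$,
\begin{equation}\label{claim}
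\frac1k\sum_{i<k}\Big(\frac ik\Big)^b\Big(\sum_{a=0}^nc_aY_i(a)\Big)^2\ \lesssim\ \sum_{a=0}^n\frac{r^ac_a^2}{a+b+1}.
\end{equation}
The proposition is the case $b=0$, $c_0=0$, $c_{l-1}=\sqrt l\,t_l$.

We use induction on $n$. As $Y_i(0)=1$, the case $n=0$ is a Riemann sum. Let $F_i=\sum_ac_aY_i(a)$ and $F_i'=\sum_ac_{a+1}Y_i(a)$. By \eqref{rec1}, $F_i=c_0+\frac i{\sqrt k}W_iF'_{i-1}$ for $i\geq1$. So \eqref{isometry} and \eqref{Wbound} give
\begin{equation}\label{step}
\E[F_i^2\mid\la i]\leq c_0^2+\frac{ri}k\,\E[(F'_{i-1})^2\mid\la i]\qquad\text{on }\Omega_i .
\end{equation}
Consider the two sequences
\[
1_{\Omega_i}\big(F_i^2-\E[F_i^2\mid\la i]\big),\qquad1_{\Omega_i}\big((F'_{i-1})^2-\E[(F'_{i-1})^2\mid\la i]\big).
\]
Both are bounded, by Lemma \ref{pointwise}. By the Markov property, the first consists of martingale differences and the second of reverse martingale differences. Their averages over $i$, with bounded deterministic weights, are thus $O(k^{-1/2})$ in $L^2$. Averaging \eqref{step} with the weights $(i/k)^b$, we obtain
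\[
\frac1k\sum_{i<k}\Big(\frac ik\Big)^bF_i^2\ \lesssim\ \frac{c_0^2}{b+1}+\frac rk\sum_{i<k}\Big(\frac ik\Big)^{b+1}(F_i')^2 ,
\]
where the shift of index costs $O(1/k)$. The inductive hypothesis applied to $F'$ and $b+1$ gives \eqref{claim}.
\end{proof}

\section{Positivity}\label{positivity}

\subsection{The Hermite Transform}

Let $\gamma$ be the law of independent standard Gaussian variables $x=(x_2,x_3,\dots)$. The Hermite polynomials are given by
\[
\sum_\m\He_\m(x)\frac{t^\m}{\m!}=e^{t\cdot x-|t|^2/2}.
\]
They form an orthogonal basis of $L^2(\gamma)$, with $\|\He_\m\|^2=\m!$.

\begin{definition}
For $\sigma>0$ and $|\lambda/\mu|=k$, define
\[
\Psi^\sigma_{\lambda/\mu}=\sum_{d(\m)\leq k}\widehat\Psi_\m\frac{\He_\m}{\m!},\qquad\widehat\Psi_\m=\sigma^{\delta(\m)}\sqrt{(k)_{d(\m)}}\;K^\mu\big(U^\m V_1^{k-d(\m)}\big)(\lambda).
\]
\end{definition}

\begin{lemma}\label{pairing}
For $|\lambda/\mu|=|\nu|=k$ and every $\sigma>0$,
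\[
c^\lambda_{\mu\nu}=P^\mu_k(\lambda)\int\Psi^\sigma_{\lambda/\mu}\,\Psi^{1/\sigma}_{\nu/\emptyset}\,d\gamma .
\]
\end{lemma}

\begin{proof}
The elements $f_\m=U^\m V_1^{k-d(\m)}$ form an orthogonal basis of $\F_k$, with squared norms $\m!\,(k-d(\m))!$. Also $\langle j_\nu,f_\m\rangle=k!\,K^\emptyset f_\m(\nu)$. Hence
\[
j_\nu=\sum_\m\frac{(k)_{d(\m)}}{\m!}\,K^\emptyset f_\m(\nu)\,f_\m .
\]
Apply $K^\mu$ and use \eqref{Kj}.
\end{proof}

\begin{proposition}\label{compact}
Fix $C_0$ and $r$ as in Section \ref{skew}, fix $\sigma>0$ with $\vartheta:=\sigma^2r<1$, and let $\eta>0$. To each admissible $(k,N,\mu)$ we can attach a set $\G$ of diagrams $\lambda\subseteq\square$ with $|\lambda/\mu|=k$, such that:
\begin{itemize}
\item[1)] $P_k^\mu(\lambda\subseteq\square,\ \lambda\notin\G)\leq\eta$.
\item[2)] The norms $\|\Psi^\sigma_{\lambda/\mu}\|$ for $\lambda\in\G$ are uniformly bounded.
\item[3)] For any sequence of admissible triples with $k\to\infty$, and any choice of $\lambda\in\G$ for each, a subsequence of the $\Psi^\sigma_{\lambda/\mu}$ converges in $L^2(\gamma)$ to a function that is strictly positive almost everywhere.
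\end{itemize}
\end{proposition}

\begin{proof}
Evaluate $\widehat\Psi_\m$ at $\la k$, and set it to $0$ when $d(\m)>k$. Theorem \ref{contr} gives
\begin{equation}\label{decay}
\E[\widehat\Psi_\m^2/\m!\,;\Omega_k]\leq\vartheta^{\delta(\m)}\leq\vartheta^{d(\m)/2}.
\end{equation}
The number of $\m$ with $d(\m)=d$ grows subexponentially in $d$. Consider the following countable family of non-negative random variables:
\begin{gather*}
\sum_\m(1+d(\m))\,\frac{\widehat\Psi_\m^2}{\m!},\qquad\quad\sum_l\sigma^{2(l-1)}S_l^2,\qquad\quad e^{|S_l|},\\
k^{1/3}\big|X_k(\m)-\E[H_\m(S,Q)\mid\la k]\big|,\qquad\quad k^{1/2}\Big(Q(t)-\sum_lr^{l-1}t_l^2\Big)_+ ,
\end{gather*}
where $l$ and $\m$ are arbitrary and $t$ is rational. List them as $\Theta_1,\Theta_2,\dots$. By \eqref{decay}, \eqref{Sbound} and Propositions \ref{mixture} and \ref{variance}, we have $\E[\Theta_n;\Omega_k]\leq C_n$ uniformly over admissible triples. Define
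\[
\G=\big\{\lambda\subseteq\square:\ \E[\Theta_n\mid\la k=\lambda]\leq2^nC_n/\eta\ \text{ for all }n\geq1\big\}.
\]
Then 1) follows from Markov's inequality. The bound on the first variable confines $\Psi^\sigma_{\lambda/\mu}$ to a fixed compact subset of $L^2(\gamma)$, which gives 2).

For 3), pass to a subsequence along which $\Psi^\sigma_{\lambda/\mu}\to\Psi$ in $L^2(\gamma)$. The conditional laws of $(S,Q)$ given $\la k=\lambda$ are tight in the product topology, because the $e^{|S_l|}$ have bounded means and each entry of $Q$ is bounded. So we may assume that these laws converge weakly to a law $\pi$, and the means of polynomials converge as well. The inequalities defining $\G$ show that $e^{|S_l|}$ and $\sum_l\sigma^{2(l-1)}S_l^2$ are $\pi$-integrable, and that $\pi$-almost surely
\[
0\leq Q(t)\leq\sum_lr^{l-1}t_l^2\qquad\text{for all }t.
\]
Since $\widehat\Psi_\m=\sigma^{\delta(\m)}\big(k^{d}/(k)_{d}\big)^{1/2}X_k(\m)$ with $d=d(\m)$, they also show that
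\begin{equation}\label{moments}
\int\Psi\,\He_\m\,d\gamma=\int H_\m(S^\sigma,Q^\sigma)\,d\pi .
\end{equation}
Here $S^\sigma_l=\sigma^{l-1}S_l$, and $Q^\sigma$ is the matrix with entries $\sigma^{l+l'-2}Q_{ll'}$. Thus $0\leq Q^\sigma\leq\operatorname{diag}(\vartheta^{l-1})\leq\vartheta I$.

Fix $n$ and restrict to the coordinates $x_2,\dots,x_n$. Let $\phi_{S,Q}$ be the density, with respect to $\gamma$, of the Gaussian measure with mean $S^\sigma$ and covariance $I-Q^\sigma$. By \eqref{Hdef}, its Hermite moments are the $H_\m(S^\sigma,Q^\sigma)$. Let $\Psi_n$ be the conditional expectation of $\Psi$ given $x_2,\dots,x_n$. By \eqref{moments}, all moments of the signed measure
\[
\Big(\Psi_n-\int\phi_{S,Q}\,d\pi\Big)\gamma
\]
vanish. Its total variation measure has a finite exponential moment, so its Fourier transform is real analytic, and hence zero. Therefore $\Psi_n=\int\phi_{S,Q}\,d\pi>0$.

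To keep strict positivity as $n\to\infty$, we estimate a logarithm. We have
\[
2\log\phi_{S,Q}=-\log\det(I-Q^\sigma)+|x|^2-(x-S^\sigma)^T(I-Q^\sigma)^{-1}(x-S^\sigma),
\]
and the first term on the right is non-negative. By Jensen's inequality,
\[
\int\log\Psi_n\,d\gamma\ \geq\ \iint\log\phi_{S,Q}\,d\gamma\,d\pi\ \geq\ -\int\frac{\operatorname{tr}Q^\sigma+|S^\sigma|^2}{2(1-\vartheta)}\,d\pi .
\]
The right side is bounded below independently of $n$. We have $\Psi_n\to\Psi$ almost everywhere, and $\int\Psi_n\,d\gamma=1$. Fatou's lemma, applied to $\Psi_n-\log\Psi_n\geq0$, shows that $\Psi-\log\Psi$ is integrable. Hence $\Psi>0$ almost everywhere.
\end{proof}

\subsection{Main Theorem}

The strict contraction on the side of $\mu$ leaves room to apply Proposition \ref{compact} to both factors in Lemma \ref{pairing}.

\begin{theorem}\label{main}
Fix $\alpha>0$, $M\geq1$ and $0<\eta<1$. There are constants $C>0$ and $k_0$ with the following property. For $k\geq k_0$ there is a set $\G_k$ with $P_k(\G_k)\geq1-\eta$, and for each $\mu\in\mathcal B_k(M)$ a set $\G_k^\mu$ with $P^\mu_k(\G^\mu_k)\geq1-\eta$, such that
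\begin{equation}\label{main1}
0<C^{-1}P^\mu_k(\lambda)\leq c^\lambda_{\mu\nu}\leq C\,P^\mu_k(\lambda)\qquad(\nu\in\G_k,\ \lambda\in\G_k^\mu).
\end{equation}
Furthermore,
\begin{equation}\label{main2}
\lim_{k\to\infty}\ \max_{\mu\in\mathcal B_k(M),\ \nu\in\G_k}\ \sum_\lambda|c^\lambda_{\mu\nu}|=1 .
\end{equation}
\end{theorem}

\begin{proof}
Take $N=\lceil(M+M_\alpha)\sqrt k\,\rceil$ and $C_0=M+M_\alpha+1$. By Lemma \ref{fulman} and Corollary \ref{rows}, the probability of $\Omega_k$ tends to $1$, uniformly for $\mu\in\mathcal B_k(M)$ and for $\mu=\emptyset$. For $\mu\in\mathcal B_k(M)$, the number $\beta$ of Proposition \ref{harnack} is at least
\[
\beta_0=\frac1{M\big(C_0^2(\e_2-\e_1)^2+1\big)}.
\]
So $(k,N,\mu)$ is admissible for $r=1/(1+\beta_0)<1$, while $(k,N,\emptyset)$ is admissible for the constant $1$.

Let $\sigma=r^{-1/4}$. Apply Proposition \ref{compact} to $(k,N,\mu)$ with the parameters $(r,\sigma)$, and to $(k,N,\emptyset)$ with the parameters $(1,\sigma^{-1})$. In both cases $\vartheta=\sqrt r<1$, and we use $\eta/2$ in place of $\eta$. Let $\G_k^\mu$ be the first set. Let $\G_k$ be the second, with the diagrams having more than $M_\alpha\sqrt k$ rows or columns removed. For large $k$ these sets have the required measure.

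The upper bound in \eqref{main1} follows from Lemma \ref{pairing} and part 2) of Proposition \ref{compact}. Suppose that the lower bound fails for every choice of $C$ and $k_0$. Then there are triples $(\mu,\nu,\lambda)$ in our sets, with $k\to\infty$, along which
\[
\limsup\int\Psi^\sigma_{\lambda/\mu}\,\Psi^{1/\sigma}_{\nu/\emptyset}\,d\gamma\leq0 .
\]
By part 3), along a subsequence both factors converge in $L^2(\gamma)$ to strictly positive functions. The inner product of the limits is positive, a contradiction.

Lastly we prove \eqref{main2}. For $\nu\in\G_k$, the rule \eqref{support} shows that $c^\lambda_{\mu\nu}=0$ unless $\mu\subseteq\lambda\subseteq\square$. By Lemma \ref{pairing} and \eqref{decay},
\[
\sum_{\lambda\supseteq\mu}\frac{(c^\lambda_{\mu\nu})^2}{P^\mu_k(\lambda)}\leq\big\|\Psi^{1/\sigma}_{\nu/\emptyset}\big\|^2\sum_\m\vartheta^{\delta(\m)}\leq C_1,
\]
where $C_1$ depends only on $\alpha$, $M$ and $\eta$. Given $\eta'>0$, repeat the proof of \eqref{main1}, keeping $\G_k$ but constructing $\G_k^\mu$ with $\eta'$. For large $k$, it shows that the $\lambda$ with $c^\lambda_{\mu\nu}<0$ have $P_k^\mu$-measure at most $\eta'$. By the Cauchy-Schwarz inequality, the negative coefficients have total mass at most $\sqrt{C_1\eta'}$. Since $\sum_\lambda c^\lambda_{\mu\nu}=1$, we get
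\[
1\leq\sum_\lambda|c^\lambda_{\mu\nu}|\leq1+2\sqrt{C_1\eta'}.
\]
As $\eta'$ was arbitrary, we are done.
\end{proof}

\begin{corollary}
Fix $\alpha>0$, and let $m,k\to\infty$ with $m/k$ bounded away from $0$ and $\infty$. Let $\mu\subset\lambda$ be the diagrams of sizes $m$ and $m+k$ in the Jack-Plancherel growth process, and let $\nu$ be an independent sample from $P_k$. Then $\langle J_\mu J_\nu,J_\lambda\rangle>0$ with probability tending to $1$.
\end{corollary}

\begin{proof}
By Lemma \ref{fulman}, there is an $M$ such that $\mu\in\mathcal B_k(M)$ with probability tending to $1$. Given $\mu$, the law of $\lambda$ is $P^\mu_k$. Apply \eqref{main1}, noting that $\langle J_\mu J_\nu,J_\lambda\rangle=c^\lambda_{\mu\nu}|J_\lambda|^2$ and that $\eta$ is arbitrary.
\end{proof}

\subsection{A Conjecture}

Our argument needs a positive process to compare against, which here is multiplication by $V_1^k$. This is why $\nu$ must be typical while $\mu$ is arbitrary. We expect the restriction to be unnecessary. The following statement would be a consequence of Stanley's conjecture, and is the natural next step towards it.

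\begin{conjecture}
For every $\alpha>0$ and $M\geq1$, we have $\sum_\lambda|c^\lambda_{\mu\nu}|\to1$ as $k\to\infty$, uniformly in $\mu,\nu\in\mathcal B_k(M)$.
\end{conjecture}

\end{document}
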